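\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GM}{\mathcal{G}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Asymptotics of vanishing periods: \\
a Torelli theorem without the Milnor lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
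\maketitle

\section*{Abstract}
The Brieskorn (a,b)-module of an isolated hypersurface singularity is the formal filtered differential system satisfied by its vanishing periods. We prove that, for $n \geq 3$ and $d$ large, a general germ of multiplicity $d$ in $n$ variables is determined up to a change of coordinates, among all isolated singularities in $n$ variables, by the isomorphism class of this module. No integral or real structure, no pairing and no marking is used. Moreover, every isomorphism of such modules is a constant multiple of one induced by a change of coordinates. It follows that the rational invariants of the (a,b)-module generate the field of rational invariants of these singularities. The theorem is false for $n = 2$.

\parag{AMS Classification} 32 S 25, 32 S 40, 14 C 34, 32 G 20.

\parag{Key words} (a,b)-module, Brieskorn module, vanishing period, Gauss-Manin connection, period map, Torelli theorem, Jacobian algebra.

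\tableofcontents

\section*{Introduction}

Let $f : (\C^n,0) \to (\C,0)$ be a holomorphic germ with an isolated singularity. The integrals of the forms $\omega/df$ over vanishing cycles have asymptotic expansions at the critical value. Two operations act on these expansions: multiplication by the variable, denoted $a$, and integration from $0$, denoted $b$. The resulting structure is the {\bf Brieskorn (a,b)-module} $E_f$ (see [Br.70], [B.93]). It is an algebraic object, which can be computed from a jet of $f$ without evaluating any integral (see [Sc.03]).

D. Barlet has constructed numerical invariants of (a,b)-modules with one generator, such as the parameters of [B.11] and the $\beta$-invariant of [B.13]. These depend polynomially on the module, and so can vary continuously, unlike the Bernstein polynomial. Behind such constructions lies the question of how much of the analytic type of $f$ is retained by the isomorphism class of $E_f$.

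The simplest examples suggest that little is retained: all homogeneous polynomials of given degree with an isolated singularity have the same (a,b)-module. Accordingly, the Torelli problem for singularities has been studied with the position of $E_f$ relative to the Milnor lattice as part of the data. M. Saito proved that the corresponding period map has discrete fibres on the $\mu$-constant stratum [S.91]. C. Hertling conjectured that the Brieskorn lattice, the Milnor lattice and the Seifert form together determine $f$ within its $\mu$-homotopy class (see [H.11]). This is known in modality at most two and for some further families (see [G.-H.17], [H.98]). The generic Torelli theorem for projective hypersurfaces [D.83] also uses a lattice.

\smallskip

We prove that for a general germ of high multiplicity the lattice is not needed.

\begin{quote}
{\em Let $n \geq 3$ and $d \geq d_0(n)$, and let $f$ be a general germ of multiplicity $d$ in $n$ variables. If $g$ is any germ in $n$ variables with an isolated singularity and $E_g \simeq E_f$, then $g$ is obtained from $f$ by a change of coordinates.}
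\end{quote}

The precise statement, which also describes the isomorphisms, is Theorem \ref{main}. The modules concerned are semi-simple in the sense of [B.13], so no logarithm occurs in the expansions. The bound $d_0(n)$ is explicit but very large, and we do not try to optimize it. The theorem does not settle Hertling's conjecture at special points.

\smallskip

In section 1 we realize all the modules under consideration as lattices in one fixed Gauss-Manin system. This description is classical; see [S.89], [H.99], and [L.-L.-S.13], [S.13] for the exponential formula that we use. Forgetting the Milnor lattice amounts to dividing by a non-reductive algebraic group $G$, whose dimension is far larger than the number of moduli of $f$.

\smallskip

In section 2 we study the variety swept out by the image of the period map under $G$. We show that the high weight part of its tangent space consists of multiplication operators of the Jacobian algebra, up to an excess whose dimension is bounded {\em independently of} $d$. This is the main new point. A degeneration reduces it to a system of finite difference equations on a box in $\mathbb{Z}^n$.

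\smallskip

In section 3 we deduce that an isomorphism of (a,b)-modules respects the product of the Jacobian algebras up to terms of high order, and we prove the theorem. The idea of reading multiplication from the tangent space of a period map comes from [C.-G.80], [D.83] and [C.-D.-T.87]. The passage from the Jacobian algebra to the function follows [M.-Y.82] and [Sch.83]. We end with some consequences and with the case of plane curves, where $E_f$ cannot distinguish an ordinary singularity $f$ from its constant multiples.

\section{Preliminaries.}

\subsection{Ordinary singularities and their Brieskorn modules.}

Put $\Oo := \C\{x_1, \dots, x_n\}$, with maximal ideal $\m$, and $S := \C[x_1, \dots, x_n]$, where $n \geq 2$. For $f \in \m^2$ with an isolated singularity, let $J_f$ be the Jacobian ideal and $Q_f := \Oo/J_f$. We write $f_k$ for the homogeneous part of degree $k$ of $f$.

The module $E_f$ is the $b$-completion of $\Omega^n/df\wedge d\Omega^{n-2}$. If $[p]$ denotes the class of $p\,dx_1\wedge \dots \wedge dx_n$, the operators $a$ and $b$ are given by
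\begin{equation}\label{rules}
a[p] = [fp], \qquad b[\partial_i p] = [p\,\partial_i f],
\end{equation}
and satisfy $ab - ba = b^2$. This module is free over $\C[[b]]$, and $E_f/bE_f = Q_f$. A morphism of (a,b)-modules is a $\C[[b]]$-linear map commuting with $a$. A change of coordinates $\varphi$ gives an isomorphism $\varphi^* : E_f \to E_{f\circ\varphi}$, whose reduction modulo $b$ is $p \mapsto (p\circ\varphi)\det D\varphi$.

\begin{defn}
A germ $f \in \m^d$ is {\bf ordinary of multiplicity $d$} when its leading form $F := f_d$ has an isolated singularity.
\end{defn}

Fix $d \geq 3$ and put
$$ B := \{0, \dots, d-2\}^n, \qquad T := n(d-2), \qquad r_k := \#\{v \in B \ : \ |v| = k\},$$
where $|v| := v_1 + \dots + v_n$. We shall use the following standard facts on an ordinary germ $f$ of multiplicity $d$.
\begin{itemize}
\item The graded algebra $R_F := S/J_F$ is Gorenstein with socle in degree $T$. Its part of degree $k$ has dimension $r_k$.
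\item As the $\partial_i F$ form a regular sequence, we have $\gr Q_f = R_F$ for the $\m$-adic filtration, and $J_f \cap \m^{k+d-1} = \m^k J_f$ for all $k \geq 0$. In particular $\m^{T+1} \subset J_f$.
\item (Finite determinacy.) If $g - f \in \m^{T+3}$, then $g\circ\varphi = f$ for some $\varphi$ tangent to the identity. Indeed $\m^{T+3} \subset \m^2 J_f$, so the usual proof integrates a vector field with coefficients in $\m^2$.
\end{itemize}

\begin{lemma}\label{ordinary}
Let $f$ be ordinary of multiplicity $d > n$, and let $g \in \m^2$ have an isolated singularity. If $E_g \simeq E_f$, then $g$ is ordinary of multiplicity $d$.
\end{lemma}

\parag{proof} The spectrum is given by the $V$-filtration on $E_g/bE_g$ (see [Sch.-St.85]), so it depends only on the (a,b)-module. Hence the spectrum of $g$, normalized to lie in $]0,n[$, consists of the numbers $(|v|+n)/d$, $v \in B$. By [Bu.03], the multiplicity of $\alpha \in\, ]0,1[$ in the spectrum is the length of $\mathcal{J}(g^{\alpha - \varepsilon})/\mathcal{J}(g^{\alpha})$, where $\mathcal{J}$ denotes the multiplier ideal. So the log canonical threshold of $g$ is $n/d$, and $\mathcal{J}(g^t) = \m$ for $n/d \leq t < (n+1)/d$.

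Let $\nu$ be a divisorial valuation computing the threshold, with log discrepancy $A(\nu) = (n/d)\,\nu(g)$. It is centered at the origin. The inclusion $\m \subset \mathcal{J}(g^t)$ gives $\nu(\m) + A(\nu) > t\,\nu(g)$. Letting $t$ tend to $(n+1)/d$ we obtain $n\,\nu(\m) \geq A(\nu)$.

On the other hand, $A(\nu) - n\,\nu(\m)$ is the log discrepancy of $\nu$ for the pair formed by the blow-up of the origin and its exceptional divisor. It is positive unless $\nu$ is the order at the origin. So $\nu$ is this order, and $g$ has multiplicity $d$. Finally, the Milnor number of $g$ is $(d-1)^n$, which forces the forms $\partial_i g_d$ to have no common zero outside the origin. $\hfill\blacksquare$

\subsection{The space of lattices and the period map.}

Let $R$ be the graded vector space with basis $(e_v)_{v \in B}$, where $e_v$ has degree $|v|$. Put
$$ \GM := R((b)), \qquad L_0 := R[[b]], \qquad \A := \End_{\C[[b]]}(L_0).$$
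We give $b^je_v$ the {\bf weight} $|v| + jd$, and we let $a$ act on vectors of weight $k$ as $\frac{k+n}{d}\,b$. Let $W^j$ be the space of $\C((b))$-linear endomorphisms of $\GM$ which raise the weight by at least $j$, and put $U := 1 + W^1$.

\begin{defn}
A {\bf frame} for an ordinary germ $f$ of multiplicity $d$ is a family $(p_v)_{v \in B}$ of homogeneous polynomials, with $\deg p_v = |v|$, which induces a basis of $R_F$.
\end{defn}

Given a frame, identify $E_F$ with $L_0$ by $[p_v] \mapsto e_v$. By \eqref{rules} and the Euler relation this respects $a$. Let $\rho_F : S \to R[b]$ be the map $p \mapsto [p]$. It is computed by induction on the degree: if $p = \sum c_vp_v + \sum q_i\partial_iF$, then
$$ \rho_F(p) = \sum c_ve_v + b\,\rho_F\Big(\sum\partial_iq_i\Big).$$
So $\rho_F$ sends degree $k$ to weight $k$, and its coefficients are regular functions of $F$ and of the frame. We extend it linearly over $\C[b,b^{-1}]$, and then weight by weight to series.

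\begin{prop}\label{embedding}
Write $f = F + h$. The formula $\iota[p] := \rho_F(p\,e^{-h/b})$ defines an isomorphism of (a,b)-modules from $E_f$ onto the lattice $L_f := \Phi_fL_0 \subset \GM$, where $\Phi_f \in U$ is given by $\Phi_fe_v := \iota[p_v]$. The weight filtration of $L_f$ induces the $\m$-adic filtration on $L_f/bL_f = Q_f$.
\end{prop}

\parag{proof} As $h/b$ has positive weight, the formula makes sense. With $P := p\,e^{-h/b}$ we have
$$ (p\,\partial_if - b\,\partial_ip)\,e^{-h/b} = P\,\partial_iF - b\,\partial_iP, $$
which is killed by $\rho_F$. So $\iota$ is well defined and commutes with $b$. It commutes with $a$ because $a\,\rho_F(P) = \rho_F(FP + b^2\partial_bP) = \rho_F(fP)$.

The $[p_v]$ form a $\C[[b]]$-basis of $E_f$, and $\iota[p_v]$ is $e_v$ plus terms of higher weight. Hence $\Phi_f \in U$ and $\iota$ is injective. The elements of $L_f$ of weight $\geq k$ are the combinations of the $b^j\iota[p_v]$ with $j \geq 0$ and $|v| + jd \geq k$, which gives the last assertion. $\hfill\blacksquare$\\

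Let $\g$ be the finite dimensional algebra of weight preserving elements of $\A$, and let $G$ be its group of units. An element of $\g$ is written
$$ X = \sum_{i=0}^{n-1} X_i\,b^i, \qquad X_i \in \End(R) \ \text{ of degree } -id .$$

\begin{lemma}\label{gauge}
Let $f$ and $g$ be ordinary of multiplicity $d$, with given frames. The isomorphisms $E_g \to E_f$ correspond to the elements $\gamma \in G$ such that $\gamma L_g = L_f$. The induced isomorphism $\bar\gamma : Q_g \to Q_f$ respects the $\m$-adic filtrations, and $\gr\bar\gamma$ has matrix $\gamma_0$ in the given frames.
\end{lemma}

\parag{proof} An isomorphism extends to a $\C((b))$-linear automorphism $\gamma$ of $\GM$ commuting with $b^{-1}a$. The eigenspaces of $b^{-1}a$ are the weight spaces, so $\gamma$ preserves the weight. The initial forms of the elements of $L_f$, and those of $L_g$, are exactly the homogeneous elements of $L_0$. Hence $\gamma L_0 = L_0$. Conversely, every element of $G$ commutes with $a$. The rest follows from Proposition \ref{embedding}. $\hfill\blacksquare$\\

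Let $\D := U/(U \cap \A)$ be the set of lattices $\Phi L_0$, $\Phi \in U$. As $W^T \subset \A$, it is a smooth variety, homogeneous under the unipotent group $U/(1+W^T)$. Its tangent space at $L$ is the image of $W^1$ in $\End(\GM)/\End(L)$. The group $G$ acts on $\D$, and on tangent vectors by conjugation. The infinitesimal action of $X \in \g$ at $L$ is the class of $X$.

The framed ordinary polynomials of multiplicity $d$ and degree $\leq T+2$ form an open subset $\mathcal{P}$ of an affine space. The {\bf period map} is the morphism $\mathcal{P} \to \D$, $f \mapsto L_f$. We denote by
$$ Z \subset \D $$
the closure of the set of lattices $\gamma L_f$, for $\gamma \in G$ and $f \in \mathcal{P}$. It is irreducible and stable under $G$.

\begin{lemma}\label{upper}
We have $\dim Z \leq \dim G + \sum_{k \geq d} r_k$.
\end{lemma}

\parag{proof} The orbit of $f$ in $\m^d/\m^{T+3}$ under changes of coordinates has tangent space $\m J_f/\m^{T+3}$, hence codimension $\sum_{k \geq d}r_k$. By finite determinacy and Lemma \ref{gauge}, all framed polynomials over this orbit have their lattices in one $G$-orbit. So every non-empty fibre of $G \times \mathcal{P} \to Z$ has dimension at least $\dim\mathcal{P} - \sum_{k \geq d}r_k$. $\hfill\blacksquare$

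\section{The period map modulo $G$.}

In this section and in paragraphs 3.1 and 3.2 we assume $n \geq 3$. We use the following constants, which depend only on $n$:
$$ K := 2n+1, \quad s := (n+1)\binom{3n}{n-1}, \quad j_0 := K(n+1)^{s-1}, \quad \kappa := nj_0 + 1, \quad c := (n\kappa^2)^n .$$
We assume
$$ d \geq d_0(n) := 4c .$$

\subsection{A lemma on finite differences.}

We order $\mathbb{Z}^n$ coordinatewise and denote by $\un_k$ the $k$-th unit vector. For a function $y$ on a subset of $\mathbb{Z}^n$, put $(\theta^{\tau}y)(v) := y(v+\tau)$ and $\Delta_{\tau} := \theta^{\tau} - 1$. The next lemma says that a bounded number of difference equations, with steps of size about $d$, propagate information across a box one point at a time.

\begin{lemma}\label{differences}
There is a finite set $\mathcal{T} \subset \N^n$ with the following properties.
\begin{enumerate}[i)]
\item Put $j(\tau) := |\tau| - d$. For the non-empty multisets of at most $n$ elements of $\mathcal{T}$, the sums $\sum j(\tau)$ are pairwise distinct and lie in $[1,\kappa - 1]$.
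\item Let $0 \leq i \leq n-1$, let $t \in \N^n$ satisfy $|t| = T + id$, and let $y$ be a complex function on the box $\Omega := \{0 \leq v \leq t\}$. Assume that for all $\tau_0, \dots, \tau_i \in \mathcal{T}$ the function $\Delta_{\tau_0}\cdots\Delta_{\tau_i}\,y$ is constant on the set $\{0 \leq v \leq t - \sum\tau_p\}$. If $y$ vanishes on $\Omega \cap [0,\kappa-1]^n$, then $y = 0$.
\end{enumerate}
\end{lemma}

\parag{proof} Let $\sigma$ range over the $\binom{3n}{n-1}$ vectors in $\N^n$ with $|\sigma| = K$, and let $k$ range over $\{1, \dots, n\}$. Distribute the $s$ numbers $K, K(n+1), \dots, K(n+1)^{s-1}$ bijectively among symbols $j_{\sigma}$ and $j_{\sigma,k}$, in such a way that $j_{\sigma} < j_{\sigma,k}$. Put $m := \lceil d/K \rceil$. For each $\sigma$ choose an index $l$ with $\sigma_l \geq 1$, and put
$$ \tau_{\sigma} := m\sigma + (d + j_{\sigma} - Km)\un_l, \qquad \tau_{\sigma,k} := \tau_{\sigma} + (j_{\sigma,k} - j_{\sigma})\un_k .$$
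Let $\mathcal{T}$ be the set of these vectors. We have $j(\tau_{\sigma}) = j_{\sigma}$ and $j(\tau_{\sigma,k}) = j_{\sigma,k}$, so i) follows from the uniqueness of expansions in base $n+1$. Note that
$$ 0 \leq \tau_{\sigma} \leq m'\sigma, \qquad \text{where } m' := m + j_0 \leq d/K + \kappa .$$

To prove ii), let $v \in \Omega$ have a coordinate $v_k \geq \kappa$. We shall show that $y(v)$ is a linear combination of the values $y(v - q\un_k)$, $1 \leq q \leq \kappa$. An induction on $|v|$ then gives the result.

\smallskip

We first find room for $i+1$ steps, some below $v$ and some above. Put $v' := v - \kappa\un_k$, and
$$ N_- := \sum_l \lfloor v'_l/m' \rfloor, \qquad N_+ := \sum_l \lfloor (t_l - v_l)/m' \rfloor .$$
Then $N_- + N_+ > (|t| - \kappa)/m' - 2n$. Since $n \geq 3$, we have $|t| - \kappa \geq (i+3)d - 2n - \kappa$. On the other hand
$$ \big((i+2)K + 2n\big)m' = \big((i+3)K - 1\big)m' \leq (i+3)d - d/K + \big((n+2)K - 1\big)\kappa .$$
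As $d \geq 2\kappa^4 \geq K\big(2n + (n+2)K\kappa\big)$, we obtain $N_- + N_+ \geq (i+2)K$. Hence $\lfloor N_-/K \rfloor + \lfloor N_+/K \rfloor \geq i+1$. So there are vectors $\sigma^0, \dots, \sigma^i$ and a partition of $\{0, \dots, i\}$ into two sets $P_-$ and $P_+$ such that, with $\tau_p := \tau_{\sigma^p}$,
\begin{equation}\label{room}
\sum_{p \in P_-}\tau_p \leq v', \qquad \sum_{p \in P_+}\tau_p \leq t - v .
\end{equation}

Write $\tau_p' := \tau_{\sigma^p,k} = \tau_p + \lambda_p\un_k$, so that $1 \leq \lambda_p \leq j_0$ and $\sum\lambda_p \leq \kappa - 1$. We have the two identities
$$ 1 - \theta^{-\lambda_p\un_k} \ = \ \theta^{-\tau'_p}\big(\Delta_{\tau'_p} - \Delta_{\tau_p}\big) \ = \ \theta^{-\lambda_p\un_k}\Delta_{\tau'_p} - \Delta_{\tau_p} .$$
Expand the product $\Pi := \prod_{p=0}^i(1 - \theta^{-\lambda_p\un_k})$, using the first identity for $p \in P_-$ and the second for $p \in P_+$. Each term is, up to sign, a translate of a product of $i+1$ operators $\Delta_{\tau}$ with $\tau \in \mathcal{T}$.

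Apply such a term to $y$ and evaluate at $v$ or at $v - \un_k$. The values of $y$ which occur are taken at points lying between $v' - \sum_{P_-}\tau_p$ and $v + \sum_{P_+}\tau_p$. These points belong to $\Omega$ by \eqref{room}. By the hypothesis, each term therefore takes the same value at $v$ and at $v - \un_k$. So
$$ \big((1 - \theta^{-\un_k})\,\Pi\,y\big)(v) = 0, $$
which is a relation of the required form. $\hfill\blacksquare$

\subsection{A degeneration of the period map.}

Let
$$ \pr : \D \longrightarrow \D_{\kappa} := U\big/(U\cap\A)(1 + W^{\kappa}) $$
be the $G$-equivariant map which forgets the weights $\geq \kappa$. The kernel of its differential at $L$ is the image of $W^{\kappa}$.

\begin{defn}
A lattice $L \in \D$ is {\bf rigid} when the only $X \in \g$ such that $X_0 = 0$ and $X \in \End(L) + W^{\kappa}$ is $X = 0$.
\end{defn}

This means that the infinitesimal action of the ideal $\{X_0 = 0\}$ of $\g$ is injective at $\pr(L)$. So the rigid lattices form a $G$-stable open subset of $\D$.

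\begin{prop}\label{lower}
We have
$$ \dim \pr(Z) \ \geq \ \dim G + \sum_{d \leq k < d+\kappa} r_k - c, $$
and $Z$ contains a rigid lattice.
\end{prop}

\parag{proof} We work with the leading forms $F$ for which the monomials $x^v$, $v \in B$, form a frame. They make up an open neighbourhood of $F_0 := x_1^d + \dots + x_n^d$. For $\varepsilon \in \C$, let $\rho_{F,\varepsilon} : S \to R[b]$ be $\rho_F$ followed by the substitution $b \mapsto \varepsilon b$. Define $\Phi_{\varepsilon}(F,h) \in U$ by
$$ \Phi_{\varepsilon}(F,h)\,e_v := \sum_{r \geq 0}\frac{(-1)^r}{r!\,b^r}\,\rho_{F,\varepsilon}(x^vh^r).$$
In each weight this is regular in $(\varepsilon, F, h)$. Put
$$\Theta_{\varepsilon}(\gamma,F,h) := \pr\big(\gamma\,\Phi_{\varepsilon}(F,h)L_0\big) \in \D_{\kappa}.$$

For $\varepsilon \neq 0$, the matrix $\Phi_{\varepsilon}(F,h)$ is obtained from $\Phi_{F + \varepsilon h}$ by the substitution $b \mapsto \varepsilon b$. This substitution preserves $G$, $\A$ and each $W^j$. So it induces automorphisms of $\D$ and $\D_{\kappa}$, and it preserves rigidity. In particular the differential of $\Theta_{\varepsilon}$ has rank at most $\dim\pr(Z)$. By semicontinuity of the rank and openness of rigidity, the proposition follows from the next lemma. $\hfill\blacksquare$

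\begin{lemma}\label{limit}
Put $h_0 := \sum_{\tau \in \mathcal{T}}x^{\tau}$. Consider the tangent vectors $(X,\delta F,\delta h)$ at the point $(1,F_0,h_0)$ such that $\delta F$ and $\delta h$ are combinations of monomials $x^v$, $v \in B$, with $|v| = d$ and $d < |v| < d + \kappa$ respectively. Those which are killed by the differential of $\Theta_0$ form a space of dimension at most $c$, and they satisfy $X_i = 0$ for all $i \geq 1$.
\end{lemma}

\parag{proof} The map $\pi_F := \rho_{F,0} : S \to R$ is the reduction modulo $J_F$, written in the monomial basis. Let $H \in \End(R)$ be the multiplication by $h$ in $R_F$, so that
\begin{equation}\label{defH}
\pi_F\circ h = H\circ\pi_F .
\end{equation}
Then $\Phi := \Phi_0(F,h)$ is equal to $e^{-H/b}$. From now on we evaluate at $(F_0,h_0)$, identify $R$ with $R_{F_0}$, and write $\pi$ for $\pi_{F_0}$. Thus $\pi$ kills the monomials whose exponent is not in $B$. The symbol $\delta$ denotes the derivative in the direction $(\delta F,\delta h)$.

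Our tangent vector is in the kernel if and only if
$$ \Phi^{-1}X\Phi + \Phi^{-1}\delta\Phi \in \A + W^{\kappa}. $$
The coefficient of $b^{-1}$ on the left is
\begin{equation}\label{residue}
\sum_{i=0}^{n-1}\frac{(\ad H)^{i+1}X_i}{(i+1)!} \ - \ \delta H .
\end{equation}
So this endomorphism of $R$ has no component of degree $< d+\kappa$.

For $q \in S$ and a linear map $Y : S \to R$, define $D_qY$ by $(D_qY)(p) := q\,Y(p) - Y(qp)$. The operators $D_q$ commute with each other. Put
$$ Y_0 := X_0\circ\pi + \delta\pi, \qquad Y_i := X_i\circ\pi \quad (i \geq 1). $$
The map $Y_i$ has degree $-id$. For $X' \in \End(R)$ we have $D_{h_0}(X'\circ\pi) = [H,X']\circ\pi$. Differentiating \eqref{defH} gives $\delta H\circ\pi = \pi\circ\delta h - D_{h_0}(\delta\pi)$. So composing \eqref{residue} with $\pi$ we obtain
\begin{equation}\label{lifted}
\sum_{i=0}^{n-1}\frac{D_{h_0}^{\,i+1}\,Y_i}{(i+1)!} \ = \ \pi\circ\delta h \qquad \text{in degrees } < d+\kappa .
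\end{equation}

The maps $Y_i$ determine the tangent vector. Indeed, assume that they vanish. As $\delta\pi$ kills $x^v$ for $v \in B$, we get $X = 0$ and then $\delta\pi = 0$. Differentiating $\pi_F(F) = 0$ gives $\pi(\delta F) = 0$, so $\delta F = 0$. Finally \eqref{lifted} gives $\delta h = 0$.

\smallskip

Now expand $D_{h_0} = \sum_{\tau}D_{x^{\tau}}$ in \eqref{lifted}. The term $D_{x^{\tau_0}}\cdots D_{x^{\tau_i}}Y_i$ has degree $d + \sum j(\tau_p)$. By Lemma \ref{differences} i), these degrees are distinct for distinct multisets, and they are less than $d+\kappa$. So for each $i$ and all $\tau_0, \dots, \tau_i \in \mathcal{T}$ there is a polynomial $q = \sum q_u x^u$ such that
\begin{equation}\label{separated}
D_{x^{\tau_0}}\cdots D_{x^{\tau_i}}Y_i = \pi\circ q .
\end{equation}

Fix $i$, and write
$$ Y_i(x^v) = \sum_{w}y_w(v)\,e_{v+w} \qquad (v \in \N^n), $$
where $w \in \mathbb{Z}^n$ satisfies $|w| = -id$ and $v + w \in B$. For a given $w$ put $t := (d-2, \dots, d-2) - w$. We may assume $t \geq 0$, as otherwise $w$ does not occur. We consider $y_w$ as a function on the box $\{0 \leq v \leq t\}$ by setting
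\begin{equation}\label{zero}
y_w(v) := 0 \qquad \text{when } v+w \text{ has a negative coordinate.}
\end{equation}
Note that $|t| = T + id$. Put $\tau := \sum\tau_p$. We claim that
$$ (-1)^{i+1}\big(\Delta_{\tau_0}\cdots\Delta_{\tau_i}\,y_w\big)(v) = q_{w+\tau} \qquad \text{for } 0 \leq v \leq t - \tau, $$
where $q_u := 0$ for $u \notin \N^n$. If $v + w + \tau \in B$, this is the coefficient of $e_{v+w+\tau}$ in \eqref{separated} applied to $x^v$. Otherwise $v+w+\tau$ has a negative coordinate, and both sides vanish.

So Lemma \ref{differences} ii) applies: $y_w$ vanishes as soon as it vanishes on $[0,\kappa-1]^n$. By \eqref{zero}, this is the case when some coordinate of $w$ is $\leq -\kappa$. For $i \geq 1$ there is always such a coordinate, since $|w| \leq -d \leq -n\kappa$. Hence $Y_i = 0$ and $X_i = 0$ for $i \geq 1$.

For $i = 0$, there are at most $(n\kappa)^n$ vectors $w$ with $|w| = 0$ and all coordinates $> -\kappa$. For each of them, $y_w$ is determined by at most $\kappa^n$ of its values. So the kernel has dimension at most $(n\kappa^2)^n = c$. $\hfill\blacksquare$

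\subsection{The tangent space to $Z$.}

Put $\eta := \sum_{k \geq d+\kappa}r_k$. For a smooth point $L$ of $Z$, let
$$ \mathcal{N}_L := T_LZ \cap \ker(d\pr) .$$

\begin{cor}\label{excess}
There is a non-empty $G$-stable open subset $Z^{\circ}$ of the smooth locus of $Z$ such that every $L \in Z^{\circ}$ is rigid and satisfies $\dim\mathcal{N}_L \leq \eta + c$.
\end{cor}

\parag{proof} By generic smoothness, $\dim\mathcal{N}_L = \dim Z - \dim\pr(Z)$ on a dense open subset of $Z$, which we may take to be $G$-stable. Apply Lemma \ref{upper} and Proposition \ref{lower}. $\hfill\blacksquare$\\

Multiplication by $b$ identifies $b^{-1}\End(L_f)/\End(L_f)$ with $\End_{\C}(Q_f)$. Let $\mathcal{H}_f$ be the subspace formed by the multiplications by elements of $\m^{d+\kappa}Q_f$. It has dimension $\eta$.

\begin{lemma}\label{hankel}
If $f \in \mathcal{P}$ and $L_f \in Z^{\circ}$, then $\mathcal{H}_f$ is contained in $\mathcal{N}_{L_f}$, with codimension at most $c$.
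\end{lemma}

\parag{proof} Every element of $\m^{d+\kappa}Q_f$ is the class of a polynomial $q$ whose terms have degrees in $[d+\kappa,T]$. Consider the curve $f + \varepsilon q$ in $\mathcal{P}$, with a fixed frame. The derivative $\Phi'$ of $\Phi_{f+\varepsilon q}$ at $\varepsilon = 0$ lies in $W^{\kappa}$. The corresponding tangent vector is the class of $\Phi'\Phi_f^{-1}$, so it belongs to $\mathcal{N}_{L_f}$. This endomorphism sends $\iota[p_v]$ to $-b^{-1}\iota[qp_v]$. Its class is therefore the multiplication by $-q$. $\hfill\blacksquare$

\section{The Torelli theorem.}

\subsection{Recovering the product.}

Let $\mathcal{U} \subset \m^d/\m^{T+3}$ be the set of ordinary polynomials $f$ of multiplicity $d$ and degree $\leq T+2$ which satisfy the following conditions.
\begin{enumerate}[(U1)]
\item $L_f \in Z^{\circ}$. By Lemma \ref{gauge} this does not depend on the frame.
\item Every form of degree $d$ whose partial derivatives lie in $J_F$ is a multiple of $F$.
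\item $f_{d+1} \notin J_F$.
\end{enumerate}
Each condition defines a non-empty Zariski open set.\footnote{For (U2) this is classical, see [C.-G.80]. Among the forms $F$ with independent partial derivatives, the dimension of the space of forms in question is upper semicontinuous, and it equals $1$ for $F = x_1^{d-n+1}x_2\cdots x_n$.} So $\mathcal{U}$ is open and dense.

\begin{thm}\label{main}
Let $n \geq 3$ and $d \geq d_0(n)$. Let $f \in \m^d$ be a germ whose $(T+2)$-jet lies in the dense Zariski open set $\mathcal{U}$. Let $g : (\C^n,0) \to (\C,0)$ be any germ with an isolated singularity, and let $\gamma : E_g \to E_f$ be an isomorphism of (a,b)-modules. Then there are a change of coordinates $\varphi$ and a constant $\lambda \in \C^*$ such that
$$ g\circ\varphi = f \qquad \text{and} \qquad \gamma = \lambda\,\varphi^* .$$
\end{thm}

In the proof, ``changing coordinates'' means replacing the pair $(g,\gamma)$ by the pair $(g\circ\varphi,\ \gamma\circ(\varphi^*)^{-1})$. We have to reach the case where $g = f$ and $\gamma$ is a constant.

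By Lemma \ref{ordinary}, $g$ is ordinary of multiplicity $d$. By finite determinacy we may assume that $f$ and $g$ are polynomials of degree $\leq T+2$. We choose frames and consider $\gamma$ as an element of $G$. By Lemma \ref{gauge}, $\bar\gamma(1)$ is a unit of $Q_f$. Put
$$ \psi := \bar\gamma(1)^{-1}\,\bar\gamma \ : \ Q_g \longrightarrow Q_f, \qquad M := T - d - \kappa - 2c + 1 .$$
So $\psi$ is a filtered linear isomorphism with $\psi(1) = 1$. As $T \geq 3d - 6$ and $d \geq 4c$, we have
\begin{equation}\label{M}
M > d + \kappa + c .
\end{equation}

\begin{prop}\label{product}
\begin{enumerate}[i)]
\item The map $\psi$ sends the class of $g$ to the class of $f$.
\item There is a subspace $I \subset \m^{d+\kappa}Q_g$ of codimension at most $c$ such that $\psi(pq) = \psi(p)\psi(q)$ for all $p \in I$ and $q \in Q_g$.
\item For all $q,q' \in Q_g$ we have $\psi(qq') - \psi(q)\psi(q') \in \m^MQ_f$.
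\end{enumerate}
These properties remain true after any change of coordinates.
\end{prop}

\parag{proof} If $\bar\gamma$ conjugates the multiplication by $p$ to the multiplication by some $p'$, then $\psi(pq) = p'\psi(q)$ for all $q$. Taking $q = 1$ gives $p' = \psi(p)$. As $\gamma$ commutes with $a$, this proves i).

We have $L_g = \gamma^{-1}L_f \in Z^{\circ}$, and conjugation by $\gamma$ maps $\mathcal{N}_{L_g}$ onto $\mathcal{N}_{L_f}$. By Lemma \ref{hankel}, $\bar\gamma\,\mathcal{H}_g\bar\gamma^{-1}$ is contained in $\mathcal{N}_{L_f}$, in which $\mathcal{H}_f$ has codimension at most $c$. So the elements $p \in \m^{d+\kappa}Q_g$ whose multiplication operator is conjugated by $\bar\gamma$ to a multiplication operator form a subspace $I$ of codimension at most $c$. This proves ii). This property of $\bar\gamma$ is not affected by a change of coordinates, since $\varphi^*$ conjugates multiplication operators to multiplication operators.

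It remains to deduce iii) from ii). Put $z := \psi(qq') - \psi(q)\psi(q')$. The subspace $I_q := \{p \in I : pq \in I\}$ has codimension at most $2c$ in $\m^{d+\kappa}Q_g$. For $p \in I_q$ we have
$$ \psi(p)\psi(qq') = \psi(pqq') = \psi(pq)\psi(q') = \psi(p)\psi(q)\psi(q'). $$
So $z$ annihilates $\psi(I_q)$, and therefore $\dim\big(z\,\m^{d+\kappa}Q_f\big) \leq 2c$.

Assume that $z \neq 0$, and let $z_k \in R_F$ be its initial form, of degree $k$. As $R_F$ is Gorenstein, some monomial of degree $T-k$ does not annihilate $z_k$, and neither do its divisors. So $z\,\m^{d+\kappa}Q_f$ contains elements of each order in $[k+d+\kappa,\,T]$. Hence $T - k - d - \kappa + 1 \leq 2c$, that is, $k \geq M$. $\hfill\blacksquare$

\begin{cor}\label{jet}
After a change of coordinates we have $g - f \in \m^M$, and $\gr\bar\gamma$ is a constant multiple of the identity of $R_F$.
\end{cor}

\parag{proof} By Proposition \ref{product}, $\psi$ induces an isomorphism of algebras
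$$ \Oo/(J_g + \m^M) \longrightarrow \Oo/(J_f + \m^M) $$
sending $g$ to $f$. Lifting the images of $x_1, \dots, x_n$ gives a change of coordinates, after which this isomorphism is the identity. So we may assume
\begin{equation}\label{sameJ}
J_g + \m^M = J_f + \m^M, \qquad g - f \in J_f + \m^M,
\end{equation}
and that $\gr\psi$ is the identity in degrees $< M$.

By \eqref{sameJ} and (U2) we have $g_d = \alpha F$ for some $\alpha \in \C^*$. The partial derivatives of $g - \alpha f$ lie in $J_f + \m^M$, so those of $g_{d+1} - \alpha f_{d+1}$ lie in $J_F$. The Euler relation then gives $g_{d+1} \equiv \alpha f_{d+1}$ modulo $J_F$. On the other hand, the class of $f$ modulo $J_f$ is that of
$$ f - \frac{1}{d}\sum x_i\partial_if = -\frac{1}{d}\,f_{d+1} + \text{terms of higher degree}, $$
and similarly for $g$. So \eqref{sameJ} gives $g_{d+1} \equiv f_{d+1}$ modulo $J_F$. By (U3), $\alpha = 1$.

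Next we show that $\gr\psi$ is the identity in all degrees. As $I$ has codimension at most $c$, there is a degree $j \in [d+\kappa,\,d+\kappa+c]$ in which $\gr I$ is the whole of $(R_F)_j$. By \eqref{M} we have $j < M$. So $\gr\psi$ commutes with multiplication by $(R_F)_j$. For $k \geq M$ we have $(R_F)_k = (R_F)_j\,(R_F)_{k-j}$, and an induction on $k$ gives the assertion.

Finally put $f_t := f + t(g-f)$ for $t \in \C$. The ideal $J_{f_t} + \m^M$ is contained in $J_f + \m^M$. The two have the same colength, because $f_t$ has leading form $F$, so they are equal. Let the group of jets of coordinate changes tangent to the identity act on $\Oo/\m^M$. The tangent space to the orbit of $f_t$ is then $(\m^2J_f + \m^M)/\m^M$, independently of $t$. It contains $g - f$, since
$$ g - f \in \m^{d+1}\cap(J_f + \m^M) = \m^2J_f + \m^M .$$
Mather's lemma ([M.69], Lemma 3.1) states that a connected submanifold lies in one orbit of a Lie group if it is everywhere tangent to the orbits and these have constant dimension along it. So a change of coordinates tangent to the identity gives $g - f \in \m^M$. Such a change does not modify $\gr\bar\gamma$. $\hfill\blacksquare$

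\subsection{The terms of high order.}

The terms of degree $\geq M$ are not controlled by Proposition \ref{product}. We recover them from the rigidity of $L_f$.

\begin{lemma}\label{step}
Let $f \in \mathcal{U}$. Assume that $g - f \in \m^k$ for some $k \geq d+\kappa$, and that $\gamma : E_g \to E_f$ is an isomorphism such that $\gr\bar\gamma$ is constant. Use the same frame for $f$ and $g$. Then $\gamma \in G$ is constant, and $g_k - f_k \in J_F$.
\end{lemma}

\parag{proof} By Lemma \ref{gauge} we may write $\gamma = \lambda(1+X)$, with $X \in \g$ and $X_0 = 0$. The formula of Proposition \ref{embedding} gives $\Phi_g - \Phi_f \in W^{k-d} \subset W^{\kappa}$. The equality $\gamma L_g = L_f$ shows that $(1+X)\Phi_g\Phi_f^{-1}$ belongs to $\End(L_f)$. Hence $X \in \End(L_f) + W^{\kappa}$. As $L_f$ is rigid, $X = 0$.

So $L_g = L_f$, and therefore $\Phi_f^{-1}\Phi_g \in \A$. Put $q := g_k - f_k$. The part of weight $k-d$ of $\Phi_f^{-1}\Phi_g$ sends $e_v$ to $-b^{-1}\rho_F(qp_v)$, and it also belongs to $\A$. Taking $v = 0$ we see that $\rho_F(q)$ is divisible by $b$, which means that $q \in J_F$. $\hfill\blacksquare$

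\parag{end of the proof of theorem \ref{main}} By Corollary \ref{jet} and \eqref{M}, we may apply Lemma \ref{step} with $k = M$. It gives $g_k - f_k = \sum\xi_i\partial_iF$, where the $\xi_i$ are forms of degree $k-d+1 \geq 2$. The change of coordinates $x \mapsto x - \xi(x)$ is tangent to the identity. After it we have $g - f \in \m^{k+1}$, and $\gr\bar\gamma$ is still constant.

After finitely many such steps we have $g - f \in \m^{T+3}$. By finite determinacy, a last change of coordinates tangent to the identity gives $g = f$. Lemma \ref{step} then shows that $\gamma$ is constant. $\hfill\blacksquare$

\subsection{Consequences, and the case of plane curves.}

An isomorphism of the data considered in Hertling's conjecture induces an isomorphism of (a,b)-modules. So Theorem \ref{main} gives the conclusion of this conjecture whenever one of the two germs has its jet in $\mathcal{U}$. As it uses only algebraic data, it also yields algebraic coordinates on the moduli space.

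\begin{cor}\label{invariants}
Let $n \geq 3$ and $d \geq d_0(n)$. The period map induces an isomorphism from the field $\C(Z)^G$ of rational invariants of the Brieskorn (a,b)-modules onto the field of rational functions on $\m^d/\m^{T+3}$ which are invariant under changes of coordinates.
\end{cor}

\parag{proof} The domain of a $G$-invariant rational function on $Z$ is a $G$-stable open set, so it meets the image of $\mathcal{P}$. By Lemma \ref{gauge}, the pull-back of such a function depends neither on the frame nor on the coordinates. This gives an inclusion of fields.

By Rosenlicht's theorem, finitely many elements of $\C(Z)^G$ separate the general $G$-orbits in $Z$. By Theorem \ref{main}, their pull-backs separate the general orbits in $\m^d/\m^{T+3}$. In characteristic zero, a finite set of rational invariants which separates general orbits generates the field of invariants (see [P.-V.94], section 2, for both results). $\hfill\blacksquare$

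\parag{Remarks}
\begin{enumerate}[i)]
\item Some genericity assumption on $f$ is necessary, since $L_F = L_0$ for every homogeneous $F$.
\item For $N$ large, $L_f$ is contained in $b^{-N}L_0$, which is a direct sum of rank $1$ (a,b)-modules. So $E_f$ is semi-simple in the sense of [B.13], and all the moduli of a general $f$ are carried by the position of $E_f$ inside such a direct sum. $\hfill\square$
\end{enumerate}

The hypothesis $n \geq 3$ is also necessary.

\begin{prop}\label{curves}
Let $n = 2$, and let $f$ be ordinary of multiplicity $d \geq 5$. Then $E_{\alpha f} \simeq E_f$ for every $\alpha \in \C^*$. If $f$ is general and $\alpha \neq 1$, no change of coordinates transforms $f$ into $\alpha f$.
\end{prop}

\parag{proof} Proceeding weight by weight, we may write $\Phi_f = \Phi^-\Phi^+$ in a unique way, with $\Phi^+ \in U\cap\A$ and $\Phi^- \in U$ such that $\Phi^- - 1$ contains only negative powers of $b$. As $T = 2d-4$, no term of positive weight contains $b^{-j}$ with $j \geq 2$. So
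$$ L_f = \Big(1 + b^{-1}\sum_{j \geq 1}C_j\Big)L_0, $$
where $C_j \in \End(R)$ has degree $d+j$.

For $t \in \C^*$, replace $f$ by $t^{-d}f(tx)$ and keep the same frame. This multiplies the part of weight $j$ of $\Phi_f$ by $t^j$, so it replaces $C_j$ by $t^jC_j$. Let $\gamma \in G$ act on the part of degree $k$ of $R$ by $t^k$ if $k \leq d$, and by $t^{k-d}$ if $k > d$. As $C_j$ vanishes in degrees $> d$ and takes its values in degrees $> d$, we have $\gamma C_j\gamma^{-1} = t^jC_j$. By Lemma \ref{gauge}, $E_f \simeq E_{t^{-d}f}$.

Now assume that $f\circ\varphi = \alpha f$. A general set of $d \geq 5$ points of $\mathbb{P}^1$ has no non-trivial automorphism, so the linear part of $\varphi$ is a constant $\lambda$, with $\lambda^d = \alpha$. In degree $d+1$ we get $\lambda^{d+1}f_{d+1} \equiv \alpha f_{d+1}$ modulo $J_F$. As $d + 1 \leq T$, a general $f_{d+1}$ is not in $J_F$. So $\lambda = 1$ and $\alpha = 1$. $\hfill\blacksquare$\\

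We do not know whether, for $n = 2$ and $d$ large, $E_f$ determines a general $f$ up to a change of coordinates and a constant factor.

\section*{Bibliography}

\begin{itemize}

\item{[B.93]} Barlet, D. {\it Th\'eorie des (a,b)-modules I}, in Complex Analysis and Geometry, Plenum Press (1993), p. 1-43.

\item{[B.11]} Barlet, D. {\it Construction of quasi-invariant holomorphic parameters for the Gauss-Manin connection of a holomorphic map to a curve}, arXiv:1203.5990.

\item{[B.13]} Barlet, D. {\it Asymptotics of a vanishing period: characterization of semi-simplicity}, arXiv preprint (January 2013).

\item{[Br.70]} Brieskorn, E. {\it Die Monodromie der isolierten Singularit{\"a}ten von Hyperfl{\"a}chen}, Manuscripta Math. 2 (1970), p. 103-161.

\item{[Bu.03]} Budur, N. {\it On Hodge spectrum and multiplier ideals}, Math. Ann. 327 (2003), p. 257-270.

\item{[C.-G.80]} Carlson, J. and Griffiths, P. {\it Infinitesimal variations of Hodge structure and the global Torelli problem}, in Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff and Noordhoff (1980), p. 51-76.

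\item{[C.-D.-T.87]} Cox, D., Donagi, R. and Tu, L. {\it Variational Torelli implies generic Torelli}, Invent. Math. 88 (1987), p. 439-446.

\item{[D.83]} Donagi, R. {\it Generic Torelli for projective hypersurfaces}, Compositio Math. 50 (1983), p. 325-353.

\item{[G.-H.17]} Gauss, F. and Hertling, C. {\it $\mu$-constant monodromy groups and Torelli results for the quadrangle singularities and the bimodal series}, arXiv:1710.03507.

\item{[H.98]} Hertling, C. {\it Brieskorn lattices and Torelli type theorems for cubics in $\mathbb{P}^3$ and for Brieskorn-Pham singularities with coprime exponents}, in Singularities, Progr. Math. 162, Birkh{\"a}user (1998), p. 167-194.

\item{[H.99]} Hertling, C. {\it Classifying spaces for polarized mixed Hodge structures and for Brieskorn lattices}, Compositio Math. 116 (1999), p. 1-37.

\item{[H.11]} Hertling, C. {\it $\mu$-constant monodromy groups and marked singularities}, arXiv:1108.0546.

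\item{[L.-L.-S.13]} Li, C., Li, S. and Saito, K. {\it Primitive forms via polyvector fields}, arXiv:1311.1659.

\item{[M.69]} Mather, J. {\it Stability of $C^{\infty}$ mappings IV}, Publ. Math. IHES 37 (1969), p. 223-248.

\item{[M.-Y.82]} Mather, J. and Yau, S. S.-T. {\it Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. 69 (1982), p. 243-251.

\item{[P.-V.94]} Popov, V. and Vinberg, E. {\it Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer (1994).

\item{[S.89]} Saito, M. {\it On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989), p. 27-72.

\item{[S.91]} Saito, M. {\it Period mapping via Brieskorn modules}, Bull. Soc. Math. France 119 (1991), p. 141-171.

\item{[S.13]} Saito, M. {\it On the structure of Brieskorn lattices, II}, arXiv:1312.6629.

\item{[Sch.83]} Scherk, J. {\it \`A propos d'un th\'eor\`eme de Mather et Yau}, C. R. Acad. Sci. Paris 296 (1983), p. 513-515.

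\item{[Sch.-St.85]} Scherk, J. and Steenbrink, J. {\it On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985), p. 641-665.

\item{[Sc.03]} Schulze, M. {\it The differential structure of the Brieskorn lattice}, arXiv:math/0306107.

\end{itemize}

\end{document}
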